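\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,includeheadfoot]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[A short proof of a Liouville theorem]{A short proof of the Liouville theorem of Fall and Weth for nonlocal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Fall and Weth on the Fourier support of distributional solutions of $\cL_\nu u+P(\nabla)u=0$ in $\R^N$. Here $\cL_\nu$ is a L\'evy type operator with a signed measure $\nu$, and $P$ is a complex polynomial. For each frequency, the equation is tested only with the translates of one bump function. We never divide by the symbol, so its regularity plays no role.
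\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with entire solutions of linear equations involving the nonlocal operator
\[
[\cL_\nu\vp](x)=\int_{\R^N}\bigl(\vp(x)-\vp(x+y)+y\cdot\nabla\vp(x)1_B(y)\bigr)\,d\nu(y),\qquad \vp\in C_c^\infty(\R^N).
\]
We write $B_r(x)$ for open balls and $B=B_1(0)$. The signed Radon measure $\nu$ on $\R^N\setminus\{0\}$ is subject to the conditions
\begin{equation}\label{eq:levy}
\int_{\R^N}\min\{1,|y|^2\}\,d|\nu|(y)<\infty
\end{equation}
and, for some $s\ge0$,
\begin{equation*}
|\nu|(B_1(x))=O(|x|^{-N-2s})\qquad\text{as $|x|\to\infty$.}\tag{$D_s$}
\end{equation*}
Solutions are taken from the space $L^1_s(\R^N)$ of measurable complex functions $u$ with
\[
\|u\|_{L^1_s}:=\int_{\R^N}\frac{|u(x)|}{(1+|x|)^{N+2s}}\,dx<\infty .
\]
The model operator is $(-\Delta)^s$ with $s\in(0,1)$. For this operator, Fall \cite{F} and Chen, D'Ambrosio and Li \cite{CDL} proved that the kernel in $L^1_s(\R^N)$ consists of affine functions. Fall and Weth \cite{FW} then treated the general equation
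\begin{equation}\label{eq:main}
\cL_\nu u+P(\nabla)u=0\qquad\text{in $\R^N$,}
\end{equation}
where $P$ is a complex polynomial. To state the result, put $\tilde\nu(E):=\nu(-E)$ and $\cL^*:=\cL_{\tilde\nu}+P(-\nabla)$. A function $u\in L^1_s(\R^N)$ is a \emph{distributional solution} of \eqref{eq:main} if
\begin{equation}\label{eq:weak}
\int_{\R^N}u\,\cL^*\vp\,dx=0\qquad\text{for all $\vp\in C_c^\infty(\R^N)$.}
\end{equation}
The symbol of $\cL^*$ is
\[
m(\xi):=\eta(\xi)+P(-i\xi),\qquad\text{where}\quad
\eta(\xi):=\int_{\R^N}\bigl(1-e^{i\xi\cdot y}+i\,\xi\cdot y\,1_B(y)\bigr)\,d\tilde\nu(y).
\]
It is continuous by \eqref{eq:levy} and dominated convergence. For test functions and integrable kernels we write $\widehat g(\xi)=\int_{\R^N}e^{-i\xi\cdot x}g(x)\,dx$. For the solution $u$ we keep the pairing used in \cite[Lemma 2.2]{FW}, so that $\widehat u$ is the tempered distribution given by
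\begin{equation}\label{eq:pairing}
\langle\widehat u,\widehat\psi\rangle=\int_{\R^N}u\,\psi\,dx\qquad\text{for $\psi$ in the Schwartz space $\cS$.}
\end{equation}

\begin{Theorem}\label{th:main}
Let $s\ge0$, let $\nu$ satisfy \eqref{eq:levy} and $(D_s)$, and let $P$ be a complex polynomial. Then, for every distributional solution $u\in L^1_s(\R^N)$ of \eqref{eq:main},
\[
\operatorname{supp}\widehat u\subset Z:=\{\xi\in\R^N: m(\xi)=0\}.
\]
If $Z\subset\{0\}$, then $u$ is zero or a polynomial of degree strictly less than $2s$.
\end{Theorem}

\begin{Remark}
(i) The main result of Fall and Weth, \cite[Theorem 1.1]{FW}, is this statement for $s>0$ with $G:=\R^N\setminus\cO$ in place of $Z$. Here $\cO$ is the largest open set on which $m$ has no zeros \emph{and} $\eta$ is of class $W^{N+2s,1}_{loc}$. Since $Z\subset G$, both assertions of their theorem follow from Theorem~\ref{th:main}.

(ii) If \eqref{eq:pairing} is replaced by the more common convention $\langle\widehat u,\psi\rangle=\int u\,\widehat\psi\,dx$, the support is reflected. One must then read $-Z$ here and $-G$ in \cite{FW}. This does not affect the last assertion, and for real $P$ it changes nothing, since then $m(-\xi)=\overline{m(\xi)}$.
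\end{Remark}

The proof in \cite{FW} tests the equation with the inverse Fourier transform of $\widehat\psi/m$. This takes four steps: a weighted estimate for $\cL_\nu$ on slowly decaying functions, obtained by a covering argument; an extension of \eqref{eq:weak} to such functions; a chain rule for $1/m$ in $W^{N+2s,1}$; and a decay estimate for Fourier transforms of fractional Sobolev functions.

Later Fourier proofs are based on Wiener's Tauberian theory. Berger, Schilling and Shargorodsky \cite{BSS} use the inversion theorem in Beurling algebras. They treat solutions with $|u(x)|\le C(1+|x|)^\beta$ when the tail of $\nu$ has a finite moment of order $\beta$, which does not cover $L^1_s(\R^N)$. The closest work is that of Grzywny and Kwa\'snicki \cite[Corollary 1.8(e) and Section 5.5]{GK}. For L\'evy operators satisfying $(D_s)$ with $s>0$, they prove the Liouville theorem in $L^1_s(\R^N)$ with no regularity assumption on the symbol, and their abstract result \cite[Theorem 5.1]{GK} admits other convolution operators as well. They work with convolutions and products of tempered distributions and with the exchange formula between them. Their method requires a $1/f$ theorem in an algebra adapted to the weight, and the associativity of products of $\widehat u$ with elements of that algebra. The insight that the Sobolev condition can be dropped is thus due to them. The contribution of the present note is a simpler proof.

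The idea is as follows. Given $\xi_0\notin Z$, we take a bump function $\vp$ such that $f=\cL^*\vp$ satisfies $\widehat f(\xi_0)=1$. By the equation, the substitution
\[
\psi\ \longmapsto\ \psi-f*\psi
\]
does not change $\int u\psi\,dx$. If $\widehat\psi$ is supported close to $\xi_0$, repeating the substitution makes $\psi$ arbitrarily small. Hence $\int u\psi\,dx=0$.

Both ingredients of this argument are classical. The construction of a kernel with small $L^1$ norm by dilation, and its iteration, come from the proof of Wiener's Tauberian theorem \cite{W} as given by Rudin \cite[Lemma 9.2 and Theorem 9.3]{R} for bounded $u$. The passage from the $L^1$ norm to a weighted norm by repeated squaring is known as Brandenburg's trick \cite{B}; see also \cite{S}. Each takes a few lines and is proved below. Together they apply directly to the integral $\int u\psi\,dx$. We therefore need no fractional Sobolev spaces, no extension of \eqref{eq:weak} to a larger class of $\vp$, no products of distributions and no inversion theorem.

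The principal application in \cite{FW} concerns the anisotropic fractional Laplacian $(-\Delta)^s_a$. For $s\in(0,1)$ and a real function $a\in L^\infty(\Sph^{N-1})$, this is the operator $\cL_\nu$ with
\begin{equation}\label{eq:aniso}
d\nu(y)=c_{N,s}\,|y|^{-N-2s}a(y/|y|)\,dy,
\end{equation}
where $c_{N,s}>0$ is the normalizing constant of $(-\Delta)^s$.

\begin{Theorem}\label{th:aniso}
Let $N\ge2$ and $s\in(0,1)$. Assume that the real function $a\in L^\infty(\Sph^{N-1})$ and the complex polynomial $P$ satisfy
\begin{equation}\label{eq:positive}
\int_{\Sph^{N-1}}|\xi\cdot\theta|^{2s}a(\theta)\,d\theta>0\quad\text{and}\quad\Re P(-i\xi)\ge0\qquad\text{for all $\xi\in\R^N\setminus\{0\}$.}
\end{equation}
If $u\in L^1_s(\R^N)$ solves $(-\Delta)^s_au+P(\nabla)u=0$ in the distributional sense, then $u$ is affine. For $s\le\frac12$ it is constant.
\end{Theorem}

This is \cite[Theorem 1.4]{FW} without the Sobolev conditions on the even and odd parts of $a$, whose necessity was left open there. For $a\ge0$ and $P=0$, see also \cite[Corollary 1.8(e)]{GK}.

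The whole proof of Theorem~\ref{th:main} is in Section~\ref{sec:proof}. Theorem~\ref{th:aniso} is deduced in Section~\ref{sec:aniso}, and Section~\ref{sec:further} records a converse and a version for other weights. We write $\|\cdot\|_p$ for the norm of $L^p(\R^N)$ and $k^{*n}$ for the convolution of $n$ copies of $k$.

\section{The Liouville theorem for L\'evy type operators}\label{sec:proof}

We keep the assumptions of Theorem~\ref{th:main} and put
\[
q:=N+2s,\qquad \|g\|_*:=\bigl\|(1+|\cdot|)^q g\bigr\|_\infty,\qquad X:=\{g\in L^1(\R^N):\|g\|_*<\infty\}.
\]
Then $\cS\subset X$, and $\int_{\R^N}|ug|\,dx\le\|u\|_{L^1_s}\|g\|_*$ for $g\in X$.

\begin{Lemma}\label{lem:conv}
The space $X$ is closed under convolution. If $\psi,k\in X$ and $\|k\|_1\le2^{-q-2}$, then $\|\psi*k^{*n}\|_*\to0$ as $n\to\infty$ through the powers of $2$.
\end{Lemma}

\begin{proof}
Let $g,h\in X$. Since $|x|\le2\max\{|x-y|,|y|\}$, we have
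\[
(1+|x|)^q\le2^q\bigl((1+|x-y|)^q+(1+|y|)^q\bigr).
\]
Multiplying by $|g(x-y)h(y)|$ and integrating in $y$ gives
\begin{equation}\label{eq:conv}
\|g*h\|_*\le2^q\bigl(\|g\|_*\|h\|_1+\|g\|_1\|h\|_*\bigr).
\end{equation}
Also $\|g*h\|_1\le\|g\|_1\|h\|_1$, so $g*h\in X$. For $g=h=k$, these two inequalities yield
\[
\|k*k\|_*\le\tfrac12\|k\|_*\qquad\text{and}\qquad\|k*k\|_1\le\tfrac12\|k\|_1 .
\]
In particular, $k*k$ satisfies the same hypothesis as $k$. By induction, both norms of $k^{*2^j}$ tend to zero as $j\to\infty$. Now apply \eqref{eq:conv} to $\psi$ and $k^{*2^j}$.
\end{proof}

\begin{Lemma}\label{lem:bump}
For $\vp\in C_c^\infty(\R^N)$, the function $\cL^*\vp$ is integrable and has Fourier transform $m\widehat\vp$. If $\vp\in C_c^\infty(B)$, then $\cL^*\vp\in X$.
\end{Lemma}

\begin{proof}
The term $P(-\nabla)\vp$ lies in $C_c^\infty(\R^N)$ and has Fourier transform $P(-i\xi)\widehat\vp(\xi)$. The other term is
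\[
[\cL_{\tilde\nu}\vp](x)=\int_{\R^N}h_y(x)\,d\tilde\nu(y)\qquad\text{with}\quad h_y(x):=\vp(x)-\vp(x+y)+y\cdot\nabla\vp(x)1_B(y).
\]
Taylor's formula for $|y|<1$ and the triangle inequality for $|y|\ge1$ give
\[
\|h_y\|_1+\|h_y\|_\infty\le C_\vp\min\{1,|y|^2\}.
\]
By \eqref{eq:levy} and Fubini's theorem, $\cL_{\tilde\nu}\vp$ is therefore bounded and integrable, with Fourier transform $\int\widehat{h_y}\,d\tilde\nu(y)=\eta\widehat\vp$. If $\vp\in C_c^\infty(B)$ and $|x|\ge2$, then $h_y(x)=-\vp(x+y)$. Hence $|[\cL_{\tilde\nu}\vp](x)|\le\|\vp\|_\infty|\nu|(B_1(x))$, which is $O(|x|^{-q})$ by $(D_s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} (completed)]
Let $\xi_0\notin Z$. Choose $\vp\in C_c^\infty(B)$ with $\widehat\vp(\xi_0)=1/m(\xi_0)$, and put $f:=\cL^*\vp$. By Lemma~\ref{lem:bump}, $f\in X$ and $\widehat f(\xi_0)=1$. Testing \eqref{eq:weak} with $\vp(\cdot-y)$ gives $\int u(x)f(x-y)\,dx=0$ for every $y\in\R^N$. We multiply by $g(y)$ and integrate in $y$ to get
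\begin{equation}\label{eq:annihilate}
\int_{\R^N}u\,(f*g)\,dx=0\qquad\text{for all $g\in X$.}
\end{equation}
Fubini's theorem applies here because $|f|*|g|\in X$.

Next, fix $\rho\in\cS$ with $\widehat\rho=1$ on $B$. For $\eps>0$, put
\[
\rho_\eps(x):=\eps^Ne^{i\xi_0\cdot x}\rho(\eps x)\qquad\text{and}\qquad k:=\rho_\eps-f*\rho_\eps\in X.
\]
Then $\widehat{\rho_\eps}=1$ on $B_\eps(\xi_0)$. Since $\widehat f(\xi_0)=1$, we may write
\[
k(x)=\eps^N\int_{\R^N}e^{i\xi_0\cdot(x-y)}f(y)\bigl(\rho(\eps x)-\rho(\eps x-\eps y)\bigr)\,dy,
\]
and therefore
\[
\|k\|_1\le\int_{\R^N}|f(y)|\,\|\rho-\rho(\cdot-\eps y)\|_1\,dy .
\]
By dominated convergence, the right hand side tends to zero with $\eps$. We fix $\eps$ such that $\|k\|_1\le2^{-q-2}$.

Now let $\psi\in\cS$ with $\widehat\psi\in C_c^\infty(B_\eps(\xi_0))$, so that $\psi*\rho_\eps=\psi$. The functions $\psi_0:=\psi$ and $\psi_n:=\psi*k^{*n}$ belong to $X$ and also satisfy $\psi_n*\rho_\eps=\psi_n$. Hence
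\[
\psi_{n+1}=\psi_n*k=\psi_n-f*\psi_n .
\]
By \eqref{eq:annihilate}, the integral $\int u\psi_n\,dx$ does not depend on $n$. Consequently,
\[
|\langle\widehat u,\widehat\psi\rangle|=\Bigl|\int_{\R^N}u\,\psi_n\,dx\Bigr|\le\|u\|_{L^1_s}\,\|\psi*k^{*n}\|_*\qquad\text{for all $n\ge1$,}
\]
and Lemma~\ref{lem:conv} gives $\langle\widehat u,\widehat\psi\rangle=0$. Thus $\widehat u$ vanishes on $B_\eps(\xi_0)$, which proves that $\operatorname{supp}\widehat u\subset Z$.

Finally, suppose that $Z\subset\{0\}$. A distribution supported in $\{0\}$ is a finite linear combination of derivatives of $\delta_0$ (see \cite[Theorems 6.24 and 6.25]{R}), so $u$ agrees almost everywhere with a polynomial. If this polynomial is nonzero and has degree $d$, its modulus is at least $c|x|^d$, with $c>0$, for all large $x$ in some open cone. Then $u\in L^1_s(\R^N)$ forces $\int_1^\infty r^{d-2s-1}\,dr<\infty$, that is, $d<2s$.
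\end{proof}

\section{Anisotropic fractional Laplacians}\label{sec:aniso}

To apply Theorem~\ref{th:main}, we only have to locate the zeros of the symbol. The well known formula for its real part, also used in \cite{FW}, suffices for this.

\begin{proof}[Proof of Theorem~\ref{th:aniso}]
Since $a$ is bounded and $0<s<1$, the measure \eqref{eq:aniso} satisfies \eqref{eq:levy} and $(D_s)$. In polar coordinates,
\[
\Re\eta(\xi)=\int_{\R^N}\bigl(1-\cos(\xi\cdot y)\bigr)\,d\nu(y)
=c_{N,s}\int_0^\infty\frac{1-\cos t}{t^{1+2s}}\,dt\int_{\Sph^{N-1}}|\xi\cdot\theta|^{2s}a(\theta)\,d\theta .
\]
By \eqref{eq:positive}, we have $\Re m(\xi)>0$ for $\xi\ne0$, so $Z\subset\{0\}$. By Theorem~\ref{th:main}, a nonzero solution is a polynomial of degree less than $2s$. This degree is at most $1$, and it is $0$ if $s\le\frac12$.
\end{proof}

\section{Some further consequences}\label{sec:further}

For $s>0$, the condition on $Z$ in Theorem~\ref{th:main} is also necessary. The reason is the same as for bounded solutions in \cite{BSS}.

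\begin{Theorem}
Let $s>0$, and let $\nu$ and $P$ be as in Theorem~\ref{th:main}. Then all distributional solutions of \eqref{eq:main} in $L^1_s(\R^N)$ are polynomials if and only if $Z\subset\{0\}$.
\end{Theorem}

\begin{proof}
Sufficiency is part of Theorem~\ref{th:main}. If $\xi\in Z\setminus\{0\}$, then $u(x)=e^{-i\xi\cdot x}$ belongs to $L^1_s(\R^N)$ and is not a polynomial. By Lemma~\ref{lem:bump}, it satisfies $\int u\,\cL^*\vp\,dx=m(\xi)\widehat\vp(\xi)=0$ for all $\vp\in C_c^\infty(\R^N)$.
\end{proof}

Weights other than powers were considered by Grzywny and Kwa\'snicki, see \cite[Corollary 1.8(f) and Section 5.5]{GK}. The argument of Section~\ref{sec:proof} works for every radial nonincreasing weight with the doubling property, integrable or not.

\begin{Theorem}
Let $w:[0,\infty)\to(0,\infty)$ be nonincreasing, with $w(r)\le D\,w(2r)$ for some $D\ge1$ and all $r\ge0$. Let $\nu$ satisfy \eqref{eq:levy} and $|\nu|(B_1(x))=O(w(|x|))$ as $|x|\to\infty$, and let $P$ be a complex polynomial. If $\int_{\R^N}|u(x)|\,w(|x|)\,dx<\infty$ and \eqref{eq:weak} holds, then $\operatorname{supp}\widehat u\subset Z$.
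\end{Theorem}

\begin{proof}
Define $X$ by means of the norm $\|g\|_*:=\|g/w(|\cdot|)\|_\infty$. The doubling condition gives $w(r)\ge c(1+r)^{-\log_2D}$ with $c>0$, so $u$ is tempered and $\cS\subset X$. Since $|x|\le2\max\{|x-y|,|y|\}$, it also gives
\[
\frac1{w(|x|)}\le D\Bigl(\frac1{w(|x-y|)}+\frac1{w(|y|)}\Bigr).
\]
The proofs of both lemmas and of the support statement in Section~\ref{sec:proof} now apply with $w(|x|)$ in place of $(1+|x|)^{-q}$ and $D$ in place of $2^q$.
\end{proof}

\end{document}
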